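\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\RR{\mathbf{R}}
\def\CC{\mathbf{C}}
\def\PP{\mathbf{P}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\Aut{\mathrm{Aut}}
\def\End{\mathrm{End}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\Ker{\operatorname{Ker}}
\def\Ramen{\mathrm{Ramen}}
\def\Prob{\mathrm{Prob}}
\def\vol{\mathrm{vol}}
\def\dd{\,\mathrm{d}}
\def\ro{\varrho}
\def\fhi{\varphi}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fh{\mathfrak{h}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
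\def\Ab{\mathscr{A}}

\title[Product groups acting on manifolds: a short proof]{A short proof of rigidity for product groups acting on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Furman--Monod dichotomy for ergodically irreducible volume-preserving actions of products of Kazhdan groups on compact manifolds.

The cocycle superrigidity theorem behind the dichotomy is obtained from a compactness argument for normalised automorphisms of a semi-simple Lie algebra. The argument involves neither random walks nor boundary theory, and it needs no spectral gap or integrability assumption. It applies directly to disconnected algebraic hulls.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

\subsection{Actions on Manifolds}
How many groups of volume-preserving diffeomorphisms of a compact manifold can commute with one another if each of them is ergodic? What can their derivatives look like?

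For Kazhdan groups, Furman and Monod answered these questions in the spirit of Zimmer's programme. The purpose of this article is to give a short proof of their theorem.

\begin{mthm}[Furman--Monod~\cite{FM}]\label{T:main}
Let $\Gamma_1,\dots,\Gamma_n$ be discrete groups with property~(T), where $n\geq 2$. Suppose that $\Gamma=\Gamma_1\times\cdots\times\Gamma_n$ acts smoothly on a compact Riemannian manifold $M$ of dimension $d>0$, that the volume is preserved, and that every $\Gamma_i$ is ergodic. Then either the following three statements hold:
\begin{itemize}
\item[$(\mathrm{Lin}_1)$] Every $\Gamma_i$ has a finite index subgroup $\Gamma_i^*$ which maps with Zariski-dense image to a connected non-compact semi-simple Lie group~$H_i$.
\item[$(\mathrm{Lin}_2)$] The group $H=\prod_i H_i$ is a subquotient of $\SL_d(\RR)$, and $d\geq 3n$.
\item[$(\mathrm{Lin}_3)$] Modulo an amenable group, the derivative cocycle is virtually semi-conjugated to $\prod_i\Gamma_i^*\to H$ (see Corollary~\ref{C:virtual}).
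\end{itemize}
Or else the following three statements hold:
\begin{itemize}
\item[$(\mathrm{Ism}_1)$] $n=2$.
\item[$(\mathrm{Ism}_2)$] Some compact group $K$ receives homomorphisms $\tau_1:\Gamma_1\to K$ and $\tau_2:\Gamma_2\to K$, both with dense image.
\item[$(\mathrm{Ism}_3)$] As a measured $\Gamma$-space, $M$ is isomorphic to $K$ with the action $(g_1,g_2)k=\tau_1(g_1)\,k\,\tau_2(g_2)^{-1}$.
\end{itemize}
\end{mthm}

The variant of this theorem in which only some factors are Kazhdan has the same proof, see Remark~\ref{R:variation}.

\subsection{Cocycle Superrigidity}
As in~\cite{FM}, the substance of Theorem~\ref{T:main} is a statement about measurable cocycles. Two notions are needed to formulate it.

\medskip\noindent\textbf{Hull.}
We call a subgroup of $\GL_d(\RR)$ \emph{algebraic} if it has finite index in its real Zariski closure. A cocycle with values in an algebraic group $L$ is \emph{Zariski-dense} in $L$ if no measurable map to $L$ conjugates it into a proper algebraic subgroup. By the descending chain condition, every cocycle in an algebraic group can be conjugated so as to become Zariski-dense in some algebraic subgroup $L$, its \emph{hull}. Allowing only Zariski-closed groups here would change $L$ by a finite index, and would leave its identity component $L^0$ unchanged.

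\medskip\noindent\textbf{Radical.}
Let $\Ramen(L^0)$ be the largest closed normal amenable subgroup of $L^0$. Then $H=L^0/\Ramen(L^0)$ is connected, semi-simple, centre-free and has no compact factors. We denote its Lie algebra by $\fh$ and identify $H$ with $\Aut(\fh)^0$, which has finite index in $\Aut(\fh)$. Conjugation gives a rational representation
\[
\Ad: L\longrightarrow \Aut(\fh)
\]
extending the quotient map $L^0\to H$. Its kernel contains $\Ramen(L^0)$ with finite index, and is therefore amenable.

\begin{mthm}[Cocycle Superrigidity]\label{T:cocycle}
Let $G=G_1\times\cdots\times G_n$, where $n\geq2$ and the $G_i$ are locally compact second countable groups. Let $G$ act on a standard probability space $X$, preserving the measure, with every $G_i$ ergodic. Let $\alpha:G\times X\to L$ be a measurable cocycle which is Zariski-dense in the algebraic group $L$. Then there are:
\begin{enumerate}
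\item a decomposition $\fh=\fh_1\oplus\cdots\oplus\fh_n$ into (possibly zero) ideals;
\item continuous homomorphisms $\ro_i:G_i\to\Aut(\fh_i)$ such that the Zariski closure of $\ro_i(G_i)$ contains $H_i=\Aut(\fh_i)^0$;
\item a measurable map $f:X\to\Aut(\fh)$ such that $\ro=\prod_i\ro_i$ satisfies
\begin{equation}\label{E:main}
\Ad\alpha(g,x)=f(gx)\,\ro(g)\,f(x)^{-1}.
\end{equation}
\end{enumerate}
If $L$ is connected, then $f$ and $\ro$ can be taken with values in $H$.
\end{mthm}

Formula~\eqref{E:main} holds over $X$ itself and for all of $G$. Finite index subgroups and finite extensions appear only when we insist on connected targets. The subgroup $G_i^*=\ro_i^{-1}(H_i)$ is open and of finite index in $G_i$, and $\ro_i(G_i^*)$ is Zariski-dense in $H_i$. Put $G^*=\prod_iG_i^*$, choose a section $\sigma:G/G^*\to G$ and let $c(g,z)=\sigma(gz)^{-1}g\,\sigma(z)$. The cocycle $\ro\circ c:G\times G/G^*\to H$ is said to be \emph{induced} from $\ro|_{G^*}$.

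\begin{mcor}[Virtual Semi-Conjugacy]\label{C:virtual}
One can choose $\ro$ in Theorem~\ref{T:cocycle} so that the following holds. There are a finite ergodic extension $Y\to X$ and a $G$-map $q:Y\to G/G^*$ such that the lift of $\alpha$ to $Y$ is cohomologous to a cocycle $G\times Y\to L^0$ whose image in $H$ is $\ro(c(g,q(y)))$.
\end{mcor}

This conclusion is the meaning of $(\mathrm{Lin}_3)$. The case $L=H$ of Theorem~\ref{T:cocycle} is the superrigidity theorem of~\cite{FM} for semi-simple hulls, and Corollary~\ref{C:virtual} is the one for unrestricted hulls. The spectral gap, $L^1$ and $L^\infty$ assumptions of those two theorems are not needed.

\subsection{Further Comments}
The crux is to show that two commuting ergodic groups cannot both have the same non-compact simple factor in their hull.

Furman and Monod prove this with random walks. They use the spectral gap to obtain a positive Lyapunov exponent, and then show that the Oseledets filtration of one group is invariant under the other. To treat general hulls, they also construct a conjugation with integrability control and analyse the ergodic components of each factor in a finite extension.

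Bader and Furman~\cite[Theorem~8.1]{BF13} later proved cocycle superrigidity for products with adjoint simple targets over any local field, with no spectral gap or integrability assumption; see~\cite{BF20} for the lattice case. The removal of these assumptions for simple targets is thus due to them. Their method rests on the theorem of Kaimanovich and Zimmer that every locally compact second countable group has an amenable and metrically ergodic action, which is constructed as a Poisson boundary (see~\cite{Kai}).

\medskip

We replace both methods by Proposition~\ref{P:key}, whose proof uses the vector of least norm in a convex set and Prokhorov's theorem. The idea is as follows. If automorphisms $T_k$ of a Lie algebra tend to infinity, then every limit of $T_k/\|T_k\|$ has Abelian image. When the $T_k$ are values of the cocycle on one factor, the law of this image is invariant under the other factor. This is incompatible with Zariski-density, because a semi-simple Lie algebra has no Abelian ideal other than~$0$.

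A second simplification is to work in $\Aut(\fh)$, where disconnected hulls need no special treatment. To our knowledge, these two steps have not been used for this theorem before.

\medskip

Several ideas are borrowed. The closest precedent for Proposition~\ref{P:key} is the cocycle superrigidity theorem of Brothier--Deprez--Vaes~\cite{BDV}. Its proof also distinguishes whether the cocycle of one factor can tend to infinity in measure. Their targets have property~(S), which includes simple Lie groups of rank one but excludes higher rank. That an unbounded orbit of one factor gives the other an invariant object at infinity is also the principle of the $\mathrm{CAT}(0)$ approach outlined in~\cite{FM}, after~\cite{Monod}; that outline assumes a spectral gap and square-integrability. Related compactifications of linear groups appear in~\cite{BIP}, and limits of normalised matrices go back to Furstenberg~\cite{Fur}.

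Section~\ref{S:prelim} consists of known arguments. The case $(\mathrm{Ism})$ is deduced, as in~\cite{FM}, from Zimmer's discrete spectrum theorem~\cite{Zim91}, of which we include a proof. A recent preprint of Lee and Miller~\cite{LM} goes much further than Zimmer's theorem and produces smooth invariant metrics; we do not use it. We do not discuss the result of~\cite{FM} on lattices in products.

\section{General Notations}
We abbreviate ``locally compact second countable'' to \emph{lcsc}. A \emph{probability $G$-space} is a standard probability space $(X,\mu)$ with a measurable measure-preserving $G$-action. Identities involving cocycles are understood to hold for every group element and almost every point.

For a cocycle $\alpha:G\times X\to L$ and a measurable $f:X\to L$, we write
\[
\alpha^f(g,x)=f(gx)^{-1}\alpha(g,x)f(x).
\]
The restriction of $\alpha$ to a subgroup $A<G$ is $\alpha|_A$. If $W$ is an $L$-space, then $G$ acts on $X\times W$ by $g(x,w)=(gx,\alpha(g,x)w)$. A measurable map $\fhi:X\to W$ is \emph{$\alpha$-equivariant} if $\fhi(gx)=\alpha(g,x)\fhi(x)$; in that case $f^{-1}\fhi$ is $\alpha^f$-equivariant. If $G=A\times B$, then for $a\in A$ and $b\in B$
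\begin{equation}\label{E:commute}
\alpha(a,bx)\,\alpha(b,x)=\alpha(ab,x)=\alpha(b,ax)\,\alpha(a,x).
\end{equation}

Algebraic groups in our sense have finitely many components. Normalisers of algebraic subgroups are algebraic, and so are their images and preimages under rational homomorphisms. We write $\GL^1_d(\RR)$ for the group of matrices of determinant $\pm1$. The metric of $M$ is scaled to have volume one.

\section{From Cocycle Superrigidity to Theorem~\ref{T:main}}

A measurable choice of orthonormal frames on $M$ turns the derivative of a volume-preserving action into a cocycle with values in $\GL^1_d(\RR)$.

\subsection{Discrete Spectrum}
The next statement, and the idea of concentrating almost invariant vectors near the diagonal, are due to Zimmer~\cite{Zim91}.

\begin{prop}\label{P:discrete}
Let a discrete Kazhdan group $\Lambda$ act ergodically on $M$ by volume-preserving diffeomorphisms. Suppose that the derivative cocycle is conjugated in $\GL^1_d(\RR)$ into a closed amenable subgroup $Q$. Then the finite-dimensional $\Lambda$-invariant subspaces span a dense subspace of $L^2(M)$.
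\end{prop}

\begin{proof}
Identify $TM$ with $M\times\RR^d$ so that the cocycle ranges in $Q$. Convolving a probability density on $\RR^d$ with a Reiter sequence of $Q$ gives probability densities $u_k$ with $\|ru_k-u_k\|_1\to0$ for all $r\in Q$. By dominated convergence, the unit vectors $(x,v)\mapsto u_k(v)^{1/2}$ of $L^2(TM)$ are almost $\Lambda$-invariant. By density, there are almost invariant unit vectors in $C_c(TM)$.

For a real function $\xi\in C_c(TM)$ and small $t>0$, define $\xi^t$ on $M\times M$ by
\[
\xi^t(x,\exp_x tv)=t^{-d/2}\xi(x,v)\qquad\big((x,v)\in\operatorname{supp}\xi\big),
\]
and by zero elsewhere. Let $g\in\Lambda$. As $t\to0$, uniformly on the support of $\xi$, the map $v\mapsto\exp_xtv$ has Jacobian $t^d(1+o(1))$ and $t^{-1}\exp_{gx}^{-1}(g\exp_xtv)$ tends to $D_xg(v)$. Hence
\[
\langle \xi^t\circ (g\times g),\,\xi^t\rangle\longrightarrow\langle\xi\circ Dg,\,\xi\rangle .
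\]
It follows that $L^2(M\times M)$ contains almost invariant unit vectors $F_k$ whose supports shrink to the diagonal. By property~(T), there are invariant unit vectors $F_k'$ with $\|F_k-F'_k\|_2\to0$.

Put $p_k=|F_k'|^2$. Ergodicity gives $\int p_k(x,y)\dd y=1$ for almost every $x$. Let $\psi\in C(M)$ and $\psi_k(x)=\int p_k(x,y)\psi(y)\dd y$. Then
\[
\|\psi_k-\psi\|_2^2\leq\iint p_k(x,y)\,|\psi(y)-\psi(x)|^2\dd x\dd y\longrightarrow0 .
\]
Moreover, $\psi_k$ is the $L^2$-limit of $S_m\psi$ as $m\to\infty$, where $S_m$ is the operator with kernel $\min(p_k,m)$. This operator is compact and commutes with $\Lambda$. Its range lies in the closed span of the eigenspaces of $S_mS_m^*$ for non-zero eigenvalues, and these are finite-dimensional and invariant. Thus $\psi$ lies in the closed span of such subspaces.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Conjugate the derivative cocycle to a cocycle $\alpha$ which is Zariski-dense in its hull $L<\GL_d^1(\RR)$. Apply Theorem~\ref{T:cocycle} and Corollary~\ref{C:virtual}.

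\medskip\noindent\emph{Case 1: all $\fh_i$ are non-zero.}
Then $(\mathrm{Lin}_1)$ and $(\mathrm{Lin}_3)$ hold, and $H$ is a quotient of $L^0<\SL_d(\RR)$. It remains to bound $d$.

The Kazhdan group $\Gamma_i^*$ has Zariski-dense, hence unbounded, image in every simple factor of $H_i$. Such a factor cannot be $\PSL_2(\RR)$ or $\PSL_2(\CC)$, since isometric actions of Kazhdan groups on real hyperbolic spaces have fixed points~\cite[\S2.7]{BHV}. Thus $\fh_i\otimes\CC$ has a simple ideal $\ft_i\not\cong\mathfrak{sl}_2(\CC)$, and non-trivial $\ft_i$-modules have dimension at least~$3$.

By Levi's theorem, $\fh$ embeds in the Lie algebra of $L$, so $\ft_1\oplus\cdots\oplus\ft_n$ acts faithfully on $\CC^d$. An irreducible summand on which exactly $m$ of the $\ft_i$ act non-trivially is a tensor product, of dimension at least $3^m\geq3m$. Adding over the summands gives $d\geq3n$.

\medskip\noindent\emph{Case 2: some $\fh_i$ is zero.}
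We may assume $i=1$; in the conclusion, the inversion of $K$ exchanges the roles of the two factors. For $g\in\Gamma_1$, formula~\eqref{E:main} reads $f(gx)=\Ad\alpha(g,x)f(x)$. The coset $\Ad(L)f(x)$ takes finitely many values and is $\Gamma_1$-invariant, so it is constant. Hence $f(x)=\Ad(u(x))\,\theta$ for a fixed $\theta$ and a measurable $u:X\to L$, where $X=M$. Now $\alpha^u|_{\Gamma_1}$ ranges in the amenable group $\Ker(\Ad)$, and Proposition~\ref{P:discrete} applies to $\Gamma_1$.

By Mackey's theorem~\cite{Mackey}, an ergodic action satisfying the conclusion of that proposition is isomorphic to the translation action on a space $K/K_0$. Here $K$ is a compact metrisable group, $K_0$ is a closed subgroup, and $\Gamma_1$ acts through a homomorphism $\tau_1:\Gamma_1\to K$ with dense image.

Let $h\in\Gamma_j$ with $j\geq2$. The map $k\mapsto k^{-1}h(kK_0)$ on $K$ is invariant under left translation by the dense subgroup $\tau_1(\Gamma_1)$, hence essentially constant. Thus $h(kK_0)=k\kappa K_0$ for some $\kappa\in K$ and almost all $k$. This forces $\kappa^{-1}K_0\kappa\subseteq K_0$, and the same argument for $h^{-1}$ gives equality. Therefore $\Gamma_2$ acts trivially on the quotient $K/N_K(K_0)$. By ergodicity $K_0$ is normal, and we replace $K$ by $K/K_0$.

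Each $\Gamma_j$ with $j\geq2$ now acts by $k\mapsto k\,\tau_j(h)^{-1}$ for a homomorphism $\tau_j:\Gamma_j\to K$, whose image is dense by ergodicity. If $n\geq3$, then the dense subgroups $\tau_2(\Gamma_2)$ and $\tau_3(\Gamma_3)$ commute, so $K$ is Abelian. As $\Gamma_1$ has finite Abelianisation, $K$ is then finite, whereas $M$ has no atoms. Thus $n=2$, and $(\mathrm{Ism}_{1,2,3})$ hold.\qed

\begin{rem}\label{R:variation}
Suppose that the $\Gamma_i$ are countable and that only $\Gamma_1,\dots,\Gamma_k$ are assumed Kazhdan, with $k\geq1$. If $\fh_i=0$ for some $i\leq k$, then Case~2 applies, because it uses property~(T) for that factor only. Otherwise, Case~1 gives $(\mathrm{Lin}_{1,2,3})$ for $\Gamma_1\times\cdots\times\Gamma_k$, with $d\geq 3k$. For $(\mathrm{Lin}_3)$, take $\sigma$ to be a product of sections and restrict to an ergodic component of this subgroup in $Y$. This is the variation on Theorem~\ref{T:main} given in~\cite{FM}.
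\end{rem}

\section{Preliminaries for the Cocycle Superrigidity Theorem}\label{S:prelim}
An action is \emph{tame} if its orbit space is countably separated. The following textbook facts~\cite[3.1.3, 3.2.4, 3.2.12]{Zim84} are used by the earlier proofs as well. They are insensitive to passing to subgroups of finite index.

\begin{thm}\label{T:tame}
The following actions of an algebraic group $N$ are tame and have algebraic stabilisers:
\begin{itemize}
\item[(i)] the action on $L/N$, where $L$ is an algebraic group containing $N$;
\item[(ii)] the action on $\Prob(\PP V)$, where $V$ is a finite-dimensional real rational representation of $N$.\qed
\end{itemize}
\end{thm}

They enter only through Zimmer's reduction lemma (compare~\cite[5.2.11]{Zim84}).

\begin{lem}\label{L:fixed}
Let $A$ be a lcsc group, $X$ an ergodic probability $A$-space and $\alpha:A\times X\to N$ a Zariski-dense cocycle. Then every $\alpha$-equivariant map $\fhi$ to one of the spaces of Theorem~\ref{T:tame} is essentially constant, and its value is fixed by $N$.
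\end{lem}

\begin{proof}
By tameness and ergodicity, $\fhi$ ranges in a single orbit. Write $\fhi(x)=f(x)w$ with $f:X\to N$ measurable. Then $\alpha^f$ ranges in the stabiliser of $w$, which is algebraic and hence equal to $N$.
\end{proof}

The next lemma is a form of a splitting argument of Monod--Shalom~\cite{MS}, which also appears in~\cite{FM,BF13}.

\begin{lem}\label{L:normal}
Let $G=A\times B$ be lcsc, $X$ a probability $G$-space on which $A$ is ergodic, and $\alpha:G\times X\to L$ a Zariski-dense cocycle. Then there are a normal algebraic subgroup $N_A$ of $L$ and a cocycle $\alpha_A$ cohomologous to $\alpha$ in $L$ such that:
\begin{itemize}
\item[(i)] $\alpha_A|_A$ ranges in $N_A$ and is Zariski-dense there;
\item[(ii)] for every $g\in G$, the class of $\alpha_A(g,x)$ in $L/N_A$ does not depend on~$x$.
\end{itemize}
\end{lem}

\begin{proof}
Conjugate $\alpha$ so that $\alpha|_A$ is Zariski-dense in an algebraic subgroup $N<L$. Let $b\in B$. By~\eqref{E:commute}, the map $x\mapsto\alpha(b,x)^{-1}N$ is $\alpha|_A$-equivariant. By Lemma~\ref{L:fixed}, it is a constant $hN$ with $h^{-1}Nh\subseteq N$. These two groups have the same dimension and number of components, so $h$ normalises $N$. Now $\alpha(ab,x)\in Nh^{-1}$ for all $a\in A$. In particular $\alpha$ ranges in the normaliser of $N$, which must be $L$ by Zariski-density.
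\end{proof}

\section{Commuting Groups and Invariant Measures}
Let $\fs\neq0$ be a real semi-simple Lie algebra, equipped with some Euclidean norm. Denote by $\Ab$ the set of its non-zero Abelian subalgebras. It is a closed $\Aut(\fs)$-invariant subset of the union of the Grassmannians of $\fs$, and we view it in $\PP(\bigwedge\fs)$ through the Pl\"ucker embedding. It contains all the lines of $\fs$.

\begin{prop}\label{P:key}
Let $G=A\times B$ be lcsc, $(X,\mu)$ a probability $G$-space on which $A$ and $B$ are ergodic, and $\alpha:G\times X\to\Aut(\fs)$ any cocycle. Then there is a measurable map $X\to\Prob(\Ab)$ which is equivariant for $\alpha|_A$ or for $\alpha|_B$.
\end{prop}

\begin{proof}
It suffices to find a probability measure on $X\times\Ab$ which is invariant under $A$ or under $B$ and whose projection to $X$ is absolutely continuous. Indeed, that projection is then $\mu$ by ergodicity, and disintegration gives the map.

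Automorphisms of $\fs$ preserve the Killing form, and hence the Lebesgue measure. Thus $B$ acts by isometries on the real Hilbert space $L^2(X\times\fs)$. Let $D$ be the unit ball of $\fs$ and $\xi$ the indicator function of $X\times D$.

\medskip\noindent\emph{Case 1: $\inf_{b\in B}\langle b\xi,\xi\rangle>0$.}
The vector $\xi_0$ of least norm in the closed convex hull of $B\xi$ is then non-zero and $B$-invariant. Normalise the measure with density $\xi_0^2$ and push it forward by $(x,v)\mapsto(x,\RR v)$. The result is a $B$-invariant measure as required.

\medskip\noindent\emph{Case 2: $\langle b_k\xi,\xi\rangle\to0$ for some sequence $b_k\in B$.}
Put $T_k(x)=\alpha(b_k,b_k^{-1}x)$. For $T\in\Aut(\fs)$ we have $\|T\|\geq1$, so $TD\cap D$ contains $\|T\|^{-1}TD$. Hence
\[
\langle b_k\xi,\xi\rangle=\int_X\vol\big(T_k(x)D\cap D\big)\dd\mu\ \geq\ \vol(D)\int_X\|T_k(x)\|^{-\dim\fs}\dd\mu ,
\]
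and $\|T_k\|\to\infty$ in measure.

Let $\Sigma$ be the unit sphere of $\End(\fs)$ and write $\widehat T=T/\|T\|$. Give $X$ a compact metrisable topology generating its Borel structure. After passing to a subsequence, the law of $(x,\widehat T_k(x))$ converges weakly to a probability measure $\omega$ on $X\times\Sigma$, which projects to $\mu$. For $u,v\in\fs$,
\[
\big\|[\widehat T_ku,\widehat T_kv]\big\|=\frac{\|T_k[u,v]\|}{\|T_k\|^2}\leq\frac{\|[u,v]\|}{\|T_k\|}\longrightarrow0\quad\text{in measure.}
\]
Thus $T\fs\in\Ab$ for $\omega$-almost every $(x,T)$. We claim that the image $\eta$ of $\omega$ under the Borel map $(x,T)\mapsto(x,T\fs)$ is $A$-invariant.

Fix $a\in A$ and put $U_k(x)=\alpha(a,b_k^{-1}x)$. At the point $b_k^{-1}x$, identity~\eqref{E:commute} reads
\begin{equation}\label{E:right}
\alpha(a,x)\,T_k(x)=T_k(ax)\,U_k(x).
\end{equation}
Since $b_k$ preserves $\mu$, \emph{the law of $U_k$ does not depend on $k$}. Consequently the laws of
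\[
\big(x,\ ax,\ \alpha(a,x),\ \widehat T_k(x),\ \widehat T_k(ax),\ U_k(x)\big)
\]
form a tight family on $X^2\times\Aut(\fs)\times\Sigma^2\times\Aut(\fs)$. By Prokhorov's theorem, a subsequence converges to the law of a random point $(x,x',h,T,T',U)$. This point has three properties.
\begin{itemize}
\item Almost surely $x'=ax$ and $h=\alpha(a,x)$, because the joint law of the first three coordinates does not depend on $k$.
\item Both $(x,T)$ and $(x',T')$ have law $\omega$, because $a$ preserves $\mu$.
\item Almost surely $\widehat{hT}=\widehat{T'U}$, by~\eqref{E:right}, because this condition is closed.
\end{itemize}
As $U$ is invertible, we conclude that
\[
a\cdot(x,T\fs)=(x',hT\fs)=(x',T'\fs).
\]
Both $(x,T\fs)$ and $(x',T'\fs)$ have law $\eta$, which proves the claim.
\end{proof}

We shall play this against the following case of Borel's density theorem. The proof by recurrence is the well-known one of Dani~\cite{Dani}.

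\begin{lem}\label{L:borel}
If $\fs$ has no compact simple ideal, then $\Aut(\fs)^0$ preserves no probability measure on $\Ab$.
\end{lem}

\begin{proof}
Suppose that $\nu$ is such a measure, and let $v\in\fs$ be $\ad$-nilpotent. The flow $\exp(t\ad v)$ on $\bigwedge\fs$ is polynomial in $t$, so each of its orbits in $\PP(\bigwedge\fs)$ converges to a fixed point as $t\to\infty$. By Poincar\'e recurrence, $\nu$-almost every point is fixed by this flow. Since $\fs$ has no compact simple ideal, it has a basis of $\ad$-nilpotent elements. Thus $\nu$-almost every point is a non-zero Abelian ideal of $\fs$, which is absurd.
\end{proof}

\section{The Cocycle Superrigidity Theorem}

\subsection{Proof of Theorem~\ref{T:cocycle}}
Put $A=G_1$ and $B=G_2\times\cdots\times G_n$. Lemma~\ref{L:normal}, applied to each of them, gives cocycles $\alpha_A=\alpha^{f_A}$ and $\alpha_B=\alpha^{f_B}$ and normal subgroups $N_A$ and $N_B$. Let $\fa$ and $\fb$ be the images in $\fh$ of the Lie algebras of $N_A$ and $N_B$. They are $L$-invariant ideals.

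\medskip\noindent\emph{The two ideals are disjoint.}
Suppose that $\fs=\fa\cap\fb$ is non-zero. Apply Proposition~\ref{P:key} to the cocycle $\Ad\alpha$ restricted to $\fs$. We obtain a map $X\to\Prob(\Ab)$ which is equivariant for one of the two groups, say $A$; the argument for $B$ is identical. Multiplying by $f_A^{-1}$ makes it $\alpha_A|_A$-equivariant. By Lemma~\ref{L:fixed}, $N_A$ preserves a probability measure on $\Ab$. But the image of $N_A$ in $\Aut(\fs)$ contains $\Aut(\fs)^0$, because $\fs\subseteq\fa$. This contradicts Lemma~\ref{L:borel}. Hence $\fa\cap\fb=0$.

\medskip\noindent\emph{The homomorphism.}
Write $\fh=\fa\oplus\fc$, where $\fc$ is the complementary ideal; it is $L$-invariant. Since $N_A$ acts trivially on $L/N_A$ by conjugation, it acts trivially on $\fh/\fa\cong\fc$. Likewise $N_B$ acts trivially on $\fh/\fb$, and hence on $\fa$. By Lemma~\ref{L:normal}(ii), the element
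\[
\ro(g)=\big(\Ad\alpha_B(g,x)|_{\fa},\ \Ad\alpha_A(g,x)|_{\fc}\big)\ \in\ \Aut(\fa)\times\Aut(\fc)
\]
does not depend on $x$. So $\ro$ is a measurable homomorphism, and is therefore continuous. It satisfies~\eqref{E:main} with $f=(\Ad f_B|_\fa,\Ad f_A|_\fc)$. If $L$ is connected, then $f$ and $\ro$ range in $H$.

\medskip\noindent\emph{Density and splitting.}
The Zariski closure of $\ro(G)|_\fa$ pulls back to an algebraic subgroup of $L$ in which $\alpha_B$ ranges. That subgroup is $L$, so the closure contains $\Aut(\fa)^0$. The same holds for $\fc$, using $\alpha_A$. By Lemma~\ref{L:normal}(i), $\ro(A)$ is trivial on $\fc$ and $\ro(B)$ is trivial on $\fa$. Thus $\ro(G)=\ro(G)|_\fa\times\ro(G)|_\fc$, and the Zariski closure of $\ro(G)$ contains $H$.

Let $Z_i<\Aut(\fh)$ be the Zariski closure of $\ro(G_i)$, and $\fh_i\subseteq\fh$ its Lie algebra. The $Z_i$ commute with one another. Their product is an algebraic group containing $\ro(G)$, and hence $H$. So the $\fh_i$ commute with one another and span $\fh$. They are therefore ideals, and their sum is direct because $\fh$ has trivial centre. Finally, $Z_i$ preserves $\fh_i$, acts trivially on $\fh_j$ for $j\neq i$, and has identity component $H_i$. We set $\ro_i=\ro|_{G_i}$.\qed

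\subsection{Proof of Corollary~\ref{C:virtual}}
Let $Y$ be one of the finitely many ergodic components of $X\times L/L^0\times G/G^*$, where $G$ acts on the second coordinate through $\alpha$. Let $q$ be the third projection, and choose a section $s:L/L^0\to L$. For $y=(x,\ell,z)\in Y$, put
\[
\beta(g,y)=s\big(\alpha(g,x)\ell\big)^{-1}\alpha(g,x)\,s(\ell),\qquad
F(y)=\Ad(s(\ell))^{-1}f(x)\,\ro(\sigma(z)).
\]
The cocycle $\beta$ ranges in $L^0$ and is cohomologous to the lift of $\alpha$. By~\eqref{E:main},
\[
\Ad\beta(g,y)=F(gy)\,\ro(c(g,z))\,F(y)^{-1}.
\]
Both $\Ad\beta$ and $\ro\circ c$ range in the normal subgroup $H$ of $\Aut(\fh)$. Hence $F$ is $G$-invariant modulo $H$, and so it is constant modulo $H$. Write $F(y)=\Ad(u(y))\,\theta$ with $\theta\in\Aut(\fh)$ fixed and $u:Y\to L^0$ measurable. Then
\[
\Ad\beta^u(g,y)=\theta\,\ro(c(g,z))\,\theta^{-1}.
\]
It remains to replace $\ro$, $\fh_i$ and $f$ by $\theta\ro\theta^{-1}$, $\theta\fh_i$ and $f\theta^{-1}$. This preserves~\eqref{E:main} and does not change the groups $G_i^*$.\qed

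\begin{thebibliography}{99}

\bibitem{BF13}
U.~Bader and A.~Furman, \emph{Algebraic representations of ergodic actions and super-rigidity}, arXiv:1311.3696.

\bibitem{BF20}
U.~Bader and A.~Furman, \emph{Super-rigidity and non-linearity for lattices in products}, Compos. Math. \textbf{156} (2020), 158--178.

\bibitem{BHV}
B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's property~(T)}, Cambridge University Press, 2008.

\bibitem{BIP}
R.~Boutonnet, A.~Ioana and J.~Peterson, \emph{Properly proximal groups and their von Neumann algebras}, arXiv:1809.01881.

\bibitem{BDV}
A.~Brothier, T.~Deprez and S.~Vaes, \emph{Rigidity for von Neumann algebras given by locally compact groups and their crossed products}, Comm. Math. Phys. \textbf{361} (2018); arXiv:1703.09092.

\bibitem{Dani}
S.~G.~Dani, \emph{A simple proof of Borel's density theorem}, Math. Z. \textbf{174} (1980), 81--94.

\bibitem{FM}
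A.~Furman and N.~Monod, \emph{Product groups acting on manifolds}, Duke Math. J. \textbf{148} (2009), 1--39; arXiv:0710.3119.

\bibitem{Fur}
H.~Furstenberg, \emph{A note on Borel's density theorem}, Proc. Amer. Math. Soc. \textbf{55} (1976), 209--212.

\bibitem{Kai}
V.~A.~Kaimanovich, \emph{Double ergodicity of the Poisson boundary and applications to bounded cohomology}, Geom. Funct. Anal. \textbf{13} (2003), 852--861.

\bibitem{LM}
H.~Lee and N.~Miller, \emph{Groups with property~(T) and the Zimmer program}, arXiv:2612.17293.

\bibitem{Mackey}
G.~W.~Mackey, \emph{Ergodic transformation groups with a pure point spectrum}, Illinois J. Math. \textbf{8} (1964), 593--600.

\bibitem{Monod}
N.~Monod, \emph{Superrigidity for irreducible lattices and geometric splitting}, J. Amer. Math. Soc. \textbf{19} (2006), 781--814.

\bibitem{MS}
N.~Monod and Y.~Shalom, \emph{Cocycle superrigidity and bounded cohomology for negatively curved spaces}, J. Differential Geom. \textbf{67} (2004), 395--455.

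\bibitem{Zim84}
R.~J.~Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\bibitem{Zim91}
R.~J.~Zimmer, \emph{Spectrum, entropy, and geometric structures for smooth actions of Kazhdan groups}, Israel J. Math. \textbf{75} (1991), 65--80.

\end{thebibliography}

\end{document}
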